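\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Fb}{\mathcal{F}^{\bullet}}
\newcommand{\Fw}{\mathcal{F}^{\circ}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\Hex}{\operatorname{Hex}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
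\renewcommand{\i}{\mathrm{i}}

\title{Perfect t-embeddings of hexagons and Clebsch--Gordan coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berggren, Nicoletti and Russkikh that the perfect t-embeddings of regular hexagons, together with their origami maps, converge to a maximal surface in~$\R^{2,1}$ and are structurally rigid. We show that both Coulomb gauge functions are given by the derivatives of a single explicit polynomial in three variables. Properness of the embedding then follows from the Gauss--Lucas argument, and the scaling limit from the Laplace method on a torus, where the inequality of arithmetic and geometric means locates the maximum. No formula for the inverse Kasteleyn matrix and no steepest descent contours are needed. For the hexagon of size~$A$, the error bound improves from~$O(A^{-1/2})$ to~$O(A^{-1})$.
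\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A uniformly random lozenge tiling of a large regular hexagon is frozen outside the inscribed circle~\cite{CLP98}. Inside the circle its height function fluctuates like a Gaussian free field (GFF)~\cite{Pet15}, in the conformal structure predicted by Kenyon and Okounkov~\cite{KO07}. Chelkak, Laslier and Russkikh~\cite{CLR2}, building on~\cite{KLRR22,CLR1}, gave a geometric criterion for such a convergence. One draws the dual graph as a \emph{perfect t-embedding} and folds it along its edges to get the \emph{origami map}. If the graphs of the origami maps approach a maximal surface in the Minkowski space~$\R^{2,1}$ and the faces do not degenerate, then the gradients of the fluctuations converge to those of the GFF on that surface.

This program has been carried out for Aztec diamonds~\cite{CR24,BNR23}; see also~\cite{BNR25} for periodic weights and~\cite{Gal24} for a general existence theorem for t-embeddings. The hexagon was treated by Berggren, Nicoletti and Russkikh~\cite{BNR24}, and theirs is the only proof we know of. It starts from Petrov's formula~\cite{Pet14} for the inverse Kasteleyn matrix and writes the embedding as a double contour integral, whose integrand contains a third integral. The inner integral is analyzed first. It leaves a remainder that is not small pointwise, so the steepest descent analysis of the outer integrals involves a second phase function and further families of contours. Rigidity requires one more asymptotic expansion, and properness of the embedding is taken from~\cite[Theorem~4.1]{CLR2}.

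In this paper we reprove these results by a more direct route. In suitable coordinates the Kasteleyn operator of the hexagonal lattice is~$\partial_1+\partial_2+\partial_3$, so the derivatives of any translation invariant polynomial lie in its kernel. The polynomial that produces the perfect t-embedding is a first order derivative of a power of
\[
V=(X_1-X_2)(X_2-X_3)(X_3-X_1).
\]
All the asymptotic statements thus reduce to one estimate for the coefficients of~$V^N$. That estimate rests on an elementary fact: among triangles inscribed in a sphere, the product of the side lengths is largest for the equilateral triangles on great circles.

Several ingredients have a history. The normalized coefficients of~$V^N$ are Clebsch--Gordan coefficients~\cite{Reg58,RM99}. These are Hahn polynomials~\cite{Koo81}, whose role in tilings of hexagons is well known~\cite{Joh02}. Their asymptotics, Proposition~\ref{prop:Y} below, is classical in the physics literature~\cite{Wig59,PR68}, and Reinsch and Morehead~\cite{RM99} derived it by stationary phase from the same two-dimensional integral. We include a complete proof with the uniformity that we need. The idea of localizing an invariant polynomial where its norm is largest is borrowed from the work of Roberts~\cite{Rob99} on~$6j$-symbols. Finally, deducing rigidity from an expansion of the gauge functions follows~\cite[Section~6]{BNR24}. It is also remarked there that one could obtain the scaling limit by summing increments, given control in the frozen regions and near the arctic curve. We do sum increments, but we never cross the arctic curve, because an exact identity gives the value of the origami map at the center.

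\subsection{Main results}
As in~\cite{BNR24}, the size~$A$ is a positive even integer. We put
\[
N=A-1,\qquad \omega=e^{2\pi\i/3},\qquad \omega_r=\omega^{r-1},\qquad
\Delta=\frac{(2N)!\,(2N+1)!}{N!\,(3N+1)!},
\]
where the index~$r\in\{1,2,3\}$ is read modulo~$3$. The \emph{reduced hexagon}~$H'_A$, described in Section~\ref{sec:reduced}, carries the same dimer model as the~$A\times A\times A$ hexagon~$H_A$. It has six boundary vertices~$\sB_r,\sW_r$, and its augmented dual has six outer vertices~$v_1,\dots,v_6$. Let~$R$ be the inverse of its Kasteleyn matrix. The gauge functions of~\cite{BNR24} are
\begin{equation}\label{eq:gauge}
\Fw(w)=-\sum_{r}\bar\omega_r\,R(w,\sB_r),\qquad
\Fb(b)=\frac1\Delta\sum_r\bar\omega_r\,R(\sW_r,b).
\end{equation}
They define maps~$\T=\T_A$ and~$\Or=\Or_A$, normalized by~$\T(v_1)=e^{-2\pi\i/3}$ and~$\Or(v_1)=-\frac12$. Let~$\Hex$ be the open regular hexagon whose vertices are the sixth roots of unity.

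\begin{theorem}[Propositions~\ref{prop:gauge} and~\ref{prop:proper} in the text]\label{thm:emb}
The map~$\T_A$ is a perfect t-embedding of~$H'_A$ onto the closure of~$\Hex$, with~$\T(v_j)=-e^{\i j\pi/3}$ and~$\Or(v_j)=\frac12(-1)^j$. Up to normalization, the values of~$\Fw$ and~$\Fb$ are the derivatives of order~$3N-1$ of the polynomial~$V^{N-1}(X_1+\omega X_2+\omega^2X_3)^2$.
\end{theorem}

We label faces by the coordinates~$(x,n)$ of~\cite{BNR24}. After division by~$A$ they fill the hexagon
\[
\fH=\{(\chi,\eta):\ |\chi|\le1,\ 0\le\eta\le2,\ 0\le\chi+\eta\le2\}.
\]
Consider the equation
\begin{equation}\label{eq:zeta}
\eta\zeta^2+(1-2\chi)\zeta+(2-\chi-\eta)=0.
\end{equation}
The \emph{liquid region}~$\cD$ is the set where its roots are not real, and there~$\zeta(\chi,\eta)$ denotes the root in the upper half plane~$\mathbb H$. The boundary of~$\cD$ is the \emph{arctic curve}. The six components of~$\fH\setminus\overline\cD$ are the \emph{frozen regions}, and there~$\zeta(\chi,\eta)$ denotes either root. Let
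\[
f(t)=-\frac{(t-\omega)^2}{(t-1)(t+\frac12)(t+2)},\qquad
g(t)=-\frac{(t-\omega)^2}{t(t+1)},\qquad \bar g(t)=\overline{g(\bar t)},
\]
and, as in~\cite[Section~5.1]{BNR24},
\begin{equation}\label{eq:limit}
z(\zeta)=e^{-2\pi\i/3}-\frac1{2\pi\i}\int_{\gamma_\zeta}fg\,dt,\qquad
\vartheta(\zeta)=-\frac12-\frac1{2\pi\i}\int_{\gamma_\zeta}f\bar g\,dt .
\end{equation}
Here~$\gamma_\zeta$ goes from~$\bar\zeta$ to~$\zeta$, first in the lower and then in the upper half plane, and crosses~$\R$ in~$(-\infty,-2)$. On~$\partial\fH$ a root of~\eqref{eq:zeta} can be a pole of the integrands, and the values of~\eqref{eq:limit} are then defined by continuity from the interior.

\begin{theorem}[Proved in Section~\ref{sec:conv}]\label{thm:limit}
Let~$\cK\subset\fH$ be a compact set disjoint from the arctic curve. Uniformly over~$(\chi,\eta)\in\cK$ and inner faces~$(x,n)=(\chi A,\eta A)+O(1)$,
\[
\T_A(x,n)=z(\zeta(\chi,\eta))+O(A^{-1}),\qquad
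\Or_A(x,n)=\vartheta(\zeta(\chi,\eta))+O(A^{-1}).
\]
In each frozen region the limit is one of the points~$(\T(v_j),\Or(v_j))$, and the error is~$O(e^{-cA})$ for some~$c=c_\cK>0$.
\end{theorem}

This is~\cite[Theorem~1.4]{BNR24}, with~$A^{-1}$ in place of~$A^{-1/2}$. Next, equip~$\R^{2,1}=\C\times\R$ with the form~$|dz|^2-d\vartheta^2$.

\begin{proposition}[Proved in Section~\ref{sec:surface}]\label{prop:surface}
The function~$\vartheta$ is real and~$z:\mathbb H\to\Hex$ is a diffeomorphism. The map~$(z,\vartheta)$ is a conformal and harmonic parametrization of a space-like maximal surface~$S_{\Hex}\subset\R^{2,1}$, whose boundary is the closed polygon with vertices~$(\T(v_j),\Or(v_j))$.
\end{proposition}

\begin{theorem}[Rigidity; proved in Section~\ref{sec:rigid}]\label{thm:rigid}
For each compact~$\cK\subset\Hex$ there is~$C>0$ such that, for large~$A$, every face of~$\T_A$ meeting~$\cK$ is a triangle with side lengths in~$[\frac1{CA},\frac CA]$ and angles in~$[\frac1C,\pi-\frac1C]$.
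\end{theorem}

\begin{corollary}\label{cor:GFF}
The gradients of the height fluctuations on~$H_A$ converge to those of the GFF on~$S_{\Hex}$, in the sense of Theorem~\ref{thm:CLR}. The conformal structure induced on~$\cD$ is the one given by~$\zeta$.
\end{corollary}

Corollary~\ref{cor:GFF} is deduced from the criterion of~\cite{CLR2}, as it is in~\cite{BNR24}. The other four statements use no result from that paper or from~\cite{BNR24,Pet14,Pet15}. The double integral formulas of~\cite[Theorem~1.3]{BNR24} are neither used nor rederived; their role is taken over by~\eqref{eq:incr}.

\subsection{Outline}
Section~\ref{sec:bg} recalls the definitions. In Section~\ref{sec:emb} we compute the gauge functions and prove Theorem~\ref{thm:emb}. Section~\ref{sec:prelimit} expresses them through Clebsch--Gordan coefficients. Section~\ref{sec:limit} contains the proofs of Proposition~\ref{prop:surface} and Theorem~\ref{thm:limit}, and Section~\ref{sec:rigid} those of Theorem~\ref{thm:rigid} and Corollary~\ref{cor:GFF}. The one asymptotic estimate that they need is proved in Section~\ref{sec:laplace}.

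\section{Background on t-embeddings}\label{sec:bg}

We follow~\cite{KLRR22,CLR1,CLR2}. Let~$\mathcal G$ be a finite planar bipartite graph with unit edge weights. A \emph{Kasteleyn matrix}~$K(b,w)$ is a signed adjacency matrix whose signs multiply to~$(-1)^{k+1}$ around each inner face of degree~$2k$. It is invertible when~$\mathcal G$ has a perfect matching. The \emph{augmented dual}~$\mathcal G^*$ is the dual graph with the vertex of the outer face replaced by a cycle. Its faces are the vertices of~$\mathcal G$. We write~$bw^*$ for the dual edge between~$b$ and~$w$, directed so that~$w$ is on its left.

Suppose that~$K\Fw$ and~$K^\top\Fb$ vanish at all non-boundary vertices. Then the formulas
\begin{equation}\label{eq:dTdO}
d\T(bw^*)=\Fb(b)K(b,w)\Fw(w),\qquad d\Or(bw^*)=\Fb(b)K(b,w)\overline{\Fw(w)}
\end{equation}
define~$\T$ and~$\Or$ on the vertices of~$\mathcal G^*$, up to additive constants. The map~$\T$ is a \emph{t-embedding} if it is a straight line embedding with convex faces and the white angles at each inner vertex add up to~$\pi$. The last condition follows from the others. Indeed, at a vertex of degree~$2k$, take for each white face the ratio of its two edges leaving that vertex. By~\eqref{eq:dTdO} the product of these ratios is a positive multiple of~$(-1)^k(-1)^{k+1}=-1$, so the white angles add up to~$\pi$ modulo~$2\pi$.

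A t-embedding is \emph{perfect} if its boundary polygon is circumscribed about a circle and the inner edges at the boundary vertices bisect the angles of the polygon. The radius of the circle is only a matter of scale. The \emph{origami map}~$\Or$ extends isometrically to each face, and so becomes a~$1$-Lipschitz function on the polygon.

The following special case of~\cite[Theorem~1.4]{CLR2} is used only for Corollary~\ref{cor:GFF}.

\begin{theorem}[\cite{CLR2}]\label{thm:CLR}
Let~$\T_k$ be perfect t-embeddings onto a fixed polygon~$U$, of graphs that have a perfect matching after the removal of any one black and any one white vertex. Suppose that the origami maps converge, locally uniformly, to a real function whose graph is the space-like maximal surface~$S\subset\R^{2,1}$ spanning the lift of~$\partial U$. Suppose also that there are~$\delta_k\to0$ such that, for every compact~$\cK\subset U$, some~$\kappa=\kappa_\cK<1$, every~$\beta>0$ and all large~$k$:
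\begin{enumerate}
\item $|\Or_k(y)-\Or_k(y')|\le\kappa|y-y'|$ for all~$y,y'\in\cK$ with~$|y-y'|\ge\delta_k$;
\item every face meeting~$\cK$ is a triangle containing a disc of radius~$e^{-\beta/\delta_k}$.
\end{enumerate}
Then the joint moments of increments of the centered height function, between distinct inner points of~$U$, converge to those of the Dirichlet GFF on~$S$.
\end{theorem}

\section{Perfect t-embeddings of the hexagon}\label{sec:emb}

\subsection{The reduced hexagon}\label{sec:reduced}
Let~$e_1,e_2,e_3$ be the standard basis of~$\Z^3$. For~$m\in\Z^3$ we write
\[
|m|=m_1+m_2+m_3,\qquad \hat m=(2N-m_1,2N-m_2,2N-m_3),\qquad m^+=(m_3,m_1,m_2),
\]
and we use the multi-index notation~$m!$, $X^m$, $\partial^m$. The map~$m\mapsto\sum m_r\omega_r$ draws
\[
\Lambda=\{m\in\Z^3:\ |m|=3N,\ 0\le m_r\le2N\}
\]
as a regular hexagon of side~$N$ in the triangular lattice. Its center is~$o=(N,N,N)$, and its corners~$c_1,\dots,c_6$ are, counterclockwise,
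\[
(0,2N,N),\quad(0,N,2N),\quad(N,0,2N),\quad(2N,0,N),\quad(2N,N,0),\quad(N,2N,0).
\]
A \emph{white triangle} has a label~$w$ with~$|w|=3N-1$ and vertices~$w+e_r$. A \emph{black triangle} has a label~$b$ with~$|b|=3N+1$ and vertices~$b-e_r$. The edge from~$m$ to~$m+e_s-e_r$ separates~$w=m-e_r$ from~$b=m+e_s$, and~$w$ is on its left when~$s=r+1$. The point reflection~$m\mapsto\hat m$ exchanges the colors.

Triangles inside~$\Lambda$ are called \emph{inner}. The \emph{outer} triangles attached to the side~$m_r=2N$ are white, with~$w_r=2N$. Those attached to the side~$m_r=0$ are black, with~$b_r=0$.

The augmented dual of~$H'_A$ consists of~$\Lambda$, a surrounding cycle~$v_1\dots v_6$, and six \emph{spokes}~$v_jc_j$. The boundary faces along the sides~$m_r=2N$ and~$m_r=0$ are called~$\sW_r$ and~$\sB_r$. Counterclockwise from~$v_1v_2$ they are~$\sB_1,\sW_3,\sB_2,\sW_1,\sB_3,\sW_2$. We set~$K=1$ across the spokes and between inner triangles, and
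\[
K(b,\sW_r)=(-1)^{w_{r+1}},\qquad K(\sB_r,w)=-(-1)^{b_{r+1}}
\]
across a boundary edge of~$\Lambda$ between the triangles~$b$ and~$w$. These signs alternate along each side. As~$N$ is odd, they are~$+$ at both ends of a side~$m_r=2N$ and~$-$ at both ends of a side~$m_r=0$. So~$K$ is a Kasteleyn matrix.

This is the signed graph of~\cite[Section~3.1]{BNR24}, obtained from~$H_A$ by contracting boundary vertices of degree two. The boundary vertices~$b_1,b_2,b_3,w_1,w_2,w_3$ of that paper are our~$\sB_1,\sB_2,\sB_3,\sW_2,\sW_3,\sW_1$, and its inner face~$(x,n)$ is the point
\begin{equation}\label{eq:dict}
m=(n-1,\ 2N+1-x-n,\ N+x)\in\Lambda .
\end{equation}

\subsection{The gauge functions}
For~$w\ge0$ with~$|w|=3N-1$ define
\[
\varphi(w)=\frac{\partial^wP}{(2N)!\,(N-1)!},\qquad P=V^{N-1}L^2,\qquad L=\sum_r\omega_rX_r .
\]

\begin{proposition}\label{prop:gauge}
For inner triangles~$w$ and~$b$, the functions~\eqref{eq:gauge} are
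\[
\Fw(w)=\Delta\varphi(w),\qquad \Fw(\sW_r)=\Delta\bar\omega_r,\qquad
\Fb(b)=\varphi(\hat b),\qquad \Fb(\sB_r)=-\bar\omega_r .
\]
Consequently, on every edge of~$\Lambda$, including those on its boundary,
\begin{equation}\label{eq:incr}
d\T(bw^*)=\Delta\,\varphi(\hat b)\,\varphi(w),\qquad
d\Or(bw^*)=\Delta\,\varphi(\hat b)\,\overline{\varphi(w)} .
\end{equation}
\end{proposition}

\begin{proof}
Define~$\Fw$ and~$\Fb$ by the stated values. We must show that~$K\Fw$ and~$K^\top\Fb$ vanish at inner triangles, and that
\begin{equation}\label{eq:bdry}
K\Fw(\sB_r)=-\bar\omega_r,\qquad K^\top\Fb(\sW_r)=\bar\omega_r/\Delta .
\end{equation}
The top coefficient of~$P$ as a polynomial in~$X_r$ is~$\bar\omega_r(X_{r+1}-X_{r+2})^{N-1}$. Hence~$\varphi(w)=(-1)^{w_{r+1}}\bar\omega_r$ when~$w_r=2N$. The signs in~$K$ therefore give~$K\Fw=\Delta\varphi(w)$ and~$K\Fb=\varphi(\hat b)$ termwise for the outer triangles too, and~\eqref{eq:incr} holds. Since~$(\partial_1+\partial_2+\partial_3)P=0$, we have
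\[
\varphi(u+e_1)+\varphi(u+e_2)+\varphi(u+e_3)=0\qquad(u\ge0,\ |u|=3N-2).
\]
For~$u=b-(1,1,1)$ and~$u=\hat w-(1,1,1)$, these are the equations at the inner triangles~$b$ and~$w$.

Next,
\begin{equation}\label{eq:side}
P(0,-s,t)=-\bigl(st(s+t)\bigr)^{N-1}\bigl(e^{\i\pi/3}s^2+2st+e^{-\i\pi/3}t^2\bigr).
\end{equation}
The neighbors of~$\sB_1$ contribute~$(-1)^j\Delta\varphi(0,j,3N-1-j)$, $N-1\le j\le2N$, to~$K\Fw(\sB_1)$; the two extreme terms come from~$\sW_3$ and~$\sW_2$. Using~$\int_0^1s^j(1-s)^k\,ds=j!\,k!/(j+k+1)!$ twice, we get
\[
K\Fw(\sB_1)=\frac{\Delta\,(3N)!}{(2N)!\,(N-1)!}\int_0^1P(0,-s,1-s)\,ds
=-\frac{\Delta\,(3N)!}{(2N)!\,(N-1)!}\cdot\frac{(N+1)!\,(N-1)!+2N!^2}{(2N+1)!}=-1 .
\]
As~$\varphi(w^+)=\bar\omega\varphi(w)$, the first equation in~\eqref{eq:bdry} follows for all~$r$. The point reflection reverses the signs on the boundary edges of~$\Lambda$. It thus matches the terms of~$K^\top\Fb(\sW_r)$ with those of~$-K\Fw(\sB_r)/\Delta$, which gives the second equation.
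\end{proof}

By~\eqref{eq:bdry}, the sum of~$d\T$ over the edges at~$\sB_r$, or at~$\sW_r$, equals~$\omega_r$, and the sum of~$d\Or$ equals~$1$. So the counterclockwise increment of~$(\T,\Or)$ along the outer side is~$(\omega_r,1)$ for~$\sB_r$ and~$-(\omega_r,1)$ for~$\sW_r$. Hence
\begin{equation}\label{eq:outer}
\T(v_j)=-e^{\i j\pi/3},\qquad\Or(v_j)=\tfrac12(-1)^j .
\end{equation}
On the spokes,~$d\T(\sB_s\sW_r^*)=-\Delta\bar\omega_s\bar\omega_r$ and~$d\Or(\sB_s\sW_r^*)=-\Delta\bar\omega_s\omega_r$, so that
\begin{equation}\label{eq:spoke}
\T(c_j)=(1-\Delta)\T(v_j),\qquad\Or(c_1)=-\tfrac12-\Delta\omega .
\end{equation}
Finally, we have the symmetries
\begin{equation}\label{eq:sym}
\T(m^+)=\omega\T(m),\quad\T(\hat m)=-\T(m),\qquad
\Or(m^+)=\Or(m),\quad\Or(\hat m)=-\overline{\Or(m)},
\end{equation}
because both the increments and the boundary values~\eqref{eq:outer} transform in this way.

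\subsection{Properness}
Let~$\ell=\sum\alpha_rX_r$ be a nonzero linear form with~$\sum\alpha_r=0$. The number~$\Im(\alpha_{r+1}\bar\alpha_r)$ does not depend on~$r$, and we call~$\ell$ \emph{positive} if it is positive. This means that~$\alpha_1,\alpha_2,\alpha_3$ are the consecutive sides of a nondegenerate counterclockwise triangle. Equivalently,~$t\mapsto\ell(t,0,1)$ has a zero in~$\mathbb H$. For example,~$L$ is positive.

\begin{lemma}\label{lem:GL}
If~$|u|=3N-2$ and~$0\le u_r\le2N-1$ for all~$r$, then~$\sum_r\varphi(u+e_r)X_r$ is positive.
\end{lemma}

\begin{proof}
We show by induction that for~$|u|\le3N-2$ and~$0\le u_r\le 2N-1$,
\[
\partial^uP=\Pi_u\prod_r(X_{r+1}-X_{r+2})^{p_r},\qquad p_r=\max(N-1-u_{r+1}-u_{r+2},0),
\]
where~$\Pi_u$ is a product of at least one positive form. For~$|u|=3N-2$ all the~$p_r$ vanish, and this is the lemma.

The claim holds for~$u=0$. By cyclic symmetry it suffices to pass from~$u$ to~$u+e_1$. Being homogeneous and translation invariant,~$\partial^uP$ is determined by~$Q(t)=\partial^uP(t,0,1)$. The zeros~$t_j$ of~$Q$ lie in~$\mathbb H$, except for zeros of order~$p_3$ at~$0$ and~$p_2$ at~$1$, and at least one does lie in~$\mathbb H$. If~$\Im t\le0$ and~$Q(t)\ne0$, then
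\[
\Im\frac{Q'(t)}{Q(t)}=\sum_j\Im\frac1{t-t_j}>0 .
\]
So the zeros of~$Q'$ lie in~$\mathbb H$, except for zeros of order~$\max(p_3-1,0)$ at~$0$ and~$\max(p_2-1,0)$ at~$1$. Since~$\deg Q'=\deg Q-1$, the exponent~$p_1$ does not change.

It remains to see that a positive factor survives. Their number drops only if~$p_2=p_3=0$. If none were left,~$\partial^{u+e_1}P$ would be a multiple of~$(X_2-X_3)^{p_1}$. Its degree is~$3N-2-|u|\ge1$, so we would have~$3N-2-|u|=N-1-u_2-u_3$. This says~$u_1+1=2N$, which is excluded.
\end{proof}

\begin{proposition}\label{prop:proper}
The map~$\T$ is a perfect t-embedding.
\end{proposition}

\begin{proof}
We first check that every face is mapped to a convex polygon with the same orientation. Lemma~\ref{lem:GL} shows in particular that~$\varphi(w)\ne0$ for inner~$w$. By~\eqref{eq:incr}, the counterclockwise sides of the image of an inner white triangle~$w$ are~$\Delta\varphi(w)\varphi(u+e_r)$, $r=1,2,3$, with~$u=\hat w-(1,1,1)$. For an inner black triangle~$b$ they are~$-\Delta\varphi(\hat b)\varphi(u+e_r)$ with~$u=b-(1,1,1)$. In both cases the lemma applies.

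By~\eqref{eq:sym}, the only boundary face to consider is~$\sB_1$. The path~$v_1,c_1,\dots,c_2,v_2$ has increments
\[
d_j=-(-1)^j\Delta\varphi(0,j,3N-1-j),\qquad j=2N,2N-1,\dots,N-1 .
\]
By~\eqref{eq:side} we have~$\Re d_j>0$. Lemma~\ref{lem:GL} with~$u=(0,j-1,3N-1-j)$ gives~$\Im(d_{j-1}\bar d_j)<0$. So the path is the graph of a concave function above the horizontal side~$[\T(v_1),\T(v_2)]$, as required.

Extend~$\T$ to each face by an orientation preserving homeomorphism that is affine on the edges. The extension is an open map in the interior, since adjacent faces lie on opposite sides of their common edge and the faces at an inner vertex wind around it a positive number of times. By~\eqref{eq:outer} it maps the boundary homeomorphically onto~$\partial\Hex$. By the argument principle, a generic point has one preimage if it is in~$\Hex$ and none otherwise. Together with openness, this makes~$\T$ a homeomorphism onto the closure of~$\Hex$. The bisector condition is~\eqref{eq:spoke}.
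\end{proof}

\section{Prelimit formulas}\label{sec:prelimit}

For~$m\in\Lambda$ let~$[X^m]V^N$ be the coefficient of~$X^m$ in~$V^N$, and put
\begin{equation}\label{eq:Y}
Y(m)=\sqrt{Z(m)}\;[X^m]V^N,\qquad Z(m)=\frac{(2N+1)\,m!\,\hat m!}{(3N+1)!\,N!^3},\qquad G(m)=\sqrt{\frac{m!}{\hat m!}} .
\end{equation}
Up to sign,~$Y(m)$ is the Clebsch--Gordan coefficient~$\langle N,m_1-N;N,m_2-N\,|\,N,N-m_3\rangle$, see~\cite[Section~II]{RM99}. We will not use this fact. Let also
\[
\psi(m)=\frac{\partial^mV^N}{(2N)!\,N!}\qquad(m\ge0,\ |m|=3N),
\]
which vanishes outside~$\Lambda$. The substitution~$X_r\mapsto1/X_r$ turns~$V$ into~$-V/(X_1X_2X_3)^2$. Since~$N$ is odd, it follows that~$Y(\hat m)=-Y(m)$. Therefore
\begin{equation}\label{eq:psiY}
\sqrt\Delta\,\psi(m)=G(m)Y(m),\qquad\sqrt\Delta\,\psi(\hat m)=-Y(m)/G(m),\qquad Y(o)=0,\qquad Y(c_j)^2=\Delta .
\end{equation}
With~$L'=\sum\bar\omega_rX_r$ we have~$V=\frac{\i}{3\sqrt3}(L^3-L'^3)$, and so~$\sum\bar\omega_r\partial_rV=\i\sqrt3L^2$. Applying~$\sum\bar\omega_r\partial_r$ and~$\sum\partial_r$ to~$V^N$ gives
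\begin{equation}\label{eq:phipsi}
\varphi(w)=\frac1{\i\sqrt3}\sum_r\bar\omega_r\psi(w+e_r),\qquad\sum_r\psi(w+e_r)=0 .
\end{equation}

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item For adjacent~$m,m'\in\Lambda$, the increments of~$\T$ and~$\Or$ between~$m$ and~$m'$ have modulus at most~$8N\max(Y(m)^2,Y(m')^2)$.
\item For all~$m\in\Lambda$ we have~$\Im\Or(m)=-\frac{\sqrt3}2Y(m)^2$.
\item $\T(o)=\Or(o)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:sym} it is enough to consider edges from~$m=w+e_1$ to~$m'=w+e_2$, for which~$b=w+e_1+e_2$. Eliminating the third vertex from~\eqref{eq:phipsi}, we find
\[
\varphi(w)=\bar\omega\psi(m)-\psi(m'),\qquad\varphi(\hat b)=\bar\omega\psi(\hat m')-\psi(\hat m).
\]
Now (1) follows from~\eqref{eq:incr},~\eqref{eq:psiY} and the bound~$(G(m')/G(m))^{\pm1}\le2N$. Since~$\psi$ is real,
\[
\Im\bigl(\Or(m')-\Or(m)\bigr)=\tfrac{\sqrt3}2\Delta\bigl(\psi(m')\psi(\hat m')-\psi(m)\psi(\hat m)\bigr)=-\tfrac{\sqrt3}2\bigl(Y(m')^2-Y(m)^2\bigr).
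\]
The identity in (2) holds at~$c_1$ by~\eqref{eq:spoke}, hence everywhere. Finally,~\eqref{eq:sym} gives~$\T(o)=0$ and~$\Re\Or(o)=0$, while~$\Im\Or(o)=0$ by (2).
\end{proof}

\section{Scaling limit}\label{sec:limit}

\subsection{The limiting surface}\label{sec:surface}
We use on~$\fH$ the symmetric coordinates
\[
a=(a_1,a_2,a_3)=(\eta-1,\ 1-\chi-\eta,\ \chi),\qquad q=\tfrac23\sum_ra_r\omega_r .
\]
Thus~$\fH=\{\sum a_r=0,\ |a_r|\le1\}$, $a_r=\Re(q\bar\omega_r)$ and~$|q|^2=\frac23\sum a_r^2$. The discriminant of~\eqref{eq:zeta} is~$3(|q|^2-1)$, so~$\cD=\{|q|<1\}$. To~$m\in\Lambda$ we attach the point~$a(m)=(m-o)/N$. By~\eqref{eq:dict}, it is within~$O(A^{-1})$ of the point with coordinates~$(\chi,\eta)=(x/A,n/A)$.

On~$\cD$ define~$\xi$ in the unit disc~$\D$, and three complex numbers~$h_r$, by
\begin{equation}\label{eq:xi}
q=\frac{2\xi}{1+|\xi|^2},\qquad h_r=\frac{\omega_r-\xi^2\bar\omega_r}{1+|\xi|^2}.
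\end{equation}
Direct substitution gives
\begin{equation}\label{eq:h}
\bar q\xi^2-2\xi+q=0,\qquad\sum_rh_r=0,\qquad|h_r|^2=1-a_r^2,\qquad h_1h_2h_3=\frac{1-\xi^6}{(1+|\xi|^2)^3}.
\end{equation}
The~$h_r$ are the images of the~$\omega_r$ under an invertible~$\R$-linear map, so no two of them are parallel.

Let~$I_j=\{e^{\i\theta}:(j+1)\frac\pi3<\theta<(j+2)\frac\pi3\}$, with~$j$ read modulo~$6$. In the coordinate~$q$, this is the arc of the arctic curve that borders the frozen region containing~$a(c_j)$.

\begin{lemma}\label{lem:disc}
On~$\cD$ we have~$\bar\xi=\tau(\zeta)$, where~$\tau(t)=-(t-\omega)/(t-\bar\omega)$. As a function of~$\xi\in\D$, the pair~$(z,\vartheta)$ is the bounded harmonic function with boundary value~$(\T(v_j),\Or(v_j))$ on~$I_j$. It vanishes at~$\xi=0$, and
\begin{equation}\label{eq:dz}
dz=\Omega+\bar\xi^4\,\overline\Omega,\qquad d\vartheta=\xi^2\,\Omega+\bar\xi^2\,\overline\Omega,\qquad
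\text{where}\quad\Omega=\frac{3\i}\pi\,\frac{d\xi}{1-\xi^6}.
\end{equation}
In the frozen region containing~$a(c_j)$, the value of~\eqref{eq:limit} is~$(\T(v_j),\Or(v_j))$.
\end{lemma}

\begin{proof}
Multiplied by~$\frac12(\zeta-\bar\omega)^2$, the equation~$q\tau(\zeta)^2-2\tau(\zeta)+\bar q=0$ becomes~\eqref{eq:zeta}. So the numbers~$\overline{\tau(\zeta)}$, for the two roots~$\zeta$, are the solutions~$\xi$ of the first equation in~\eqref{eq:h}. As~$\tau(\mathbb H)=\D$, this proves the first claim. If~$|q|>1$, the solutions are the points where the tangents from~$q$ touch the unit circle. In the interior of the~$j$th frozen region both lie in~$I_j$.

Let~$t_0,\dots,t_5$ be the points~$\infty,-2,-1,-\frac12,0,1$. Then~$\overline{\tau(t_k)}=-e^{-\i k\pi/3}$, and the interval of~$\R$ that follows~$t_k$ corresponds to~$I_{1-k}$. Comparing zeros, poles, and the residues at~$t=\infty$, we see that
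\begin{equation}\label{eq:forms}
fg\,dt=-\frac{6\tau^4\,d\tau}{1-\tau^6},\qquad f\bar g\,dt=-\frac{6\tau^2\,d\tau}{1-\tau^6}.
\end{equation}
The residues of these forms at~$t_k$ are~$-e^{-\i k\pi/3}$ and~$(-1)^{k+1}$, which are the increments of~$\T$ and~$\Or$ from~$v_{2-k}$ to~$v_{1-k}$. Moreover,
\[
-\frac1{2\pi\i}\int_{\gamma_\zeta}\frac{dt}{t-t_k}=1-\frac1\pi\arg(\zeta-t_k),\qquad k=1,\dots,5 .
\]
This shows that~$(z,\vartheta)$ is bounded and harmonic with the stated boundary values, and it gives the values in the frozen regions. The value at~$\xi=0$ is the mean of the boundary values, which is zero. Differentiating~\eqref{eq:limit} and using~\eqref{eq:forms} with~$\tau(\zeta)=\bar\xi$ and~$\tau(\bar\zeta)=1/\xi$ gives~\eqref{eq:dz}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
By Lemma~\ref{lem:disc}, the function~$\vartheta$ is real and~$z$ takes values in~$\Hex$. As~$|\xi|\to1$, the harmonic measure concentrates on at most two adjacent arcs~$I_j$. Hence the limit points of~$(z,\vartheta)$ form the stated polygon, and~$z:\D\to\Hex$ is a proper map. By~\eqref{eq:dz} it is a local diffeomorphism. It is therefore a covering of a simply connected domain, and so a diffeomorphism. Again by~\eqref{eq:dz},
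\[
|dz|^2-d\vartheta^2=(1-|\xi|^4)^2\,|\Omega|^2 .
\]
So the surface is space-like and the parametrization is conformal. Since it is also harmonic, the mean curvature vanishes.
\end{proof}

We will need the value of~$\Omega$ on the lattice directions of the~$a$-plane. Differentiating the first equation in~\eqref{eq:h} gives~$2\frac{1-|\xi|^2}{1+|\xi|^2}\,d\xi=dq+\xi^2d\bar q$. On the vector~$e_{r+1}-e_r$ we have~$dq=-\frac{2\i}{\sqrt3}\omega_{r+2}$, so the right side equals~$-\frac{2\i}{\sqrt3}(1+|\xi|^2)h_{r+2}$. With the last equation in~\eqref{eq:h} we obtain
\begin{equation}\label{eq:Omega}
\Omega(e_{r+1}-e_r)=\frac{\sqrt3}{\pi(1-|\xi|^4)\,h_rh_{r+1}} .
\end{equation}

\subsection{Convergence}\label{sec:conv}
Let~$\theta_r=\arg h_r$, chosen continuously on~$\cD$. The following estimate is proved in Section~\ref{sec:laplace}.

\begin{proposition}\label{prop:Y}
\begin{enumerate}
\item For~$a(m)$ in a compact subset of~$\fH\setminus\overline\cD$, we have~$Y(m)=O(e^{-cN})$ uniformly, for some~$c>0$.
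\item There are smooth functions~$\sigma:\cD\to\R$ and~$\mu:\cD\to\C$ with
\[
d\sigma=-\sum_r\theta_r\,da_r,\qquad|\mu|^2=\frac1{\pi\sqrt3}\,\frac{1+|\xi|^2}{1-|\xi|^2},
\]
such that, uniformly for~$a=a(m)$ in compact subsets of~$\cD$,
\[
\sqrt N\,Y(m)=2\Re\Gamma_m+O(N^{-1}),\qquad\text{where}\quad\Gamma_m=\mu(a)e^{\i N\sigma(a)} .
\]
\end{enumerate}
\end{proposition}

In the next lemma~$\xi$ and~$h_r$ are evaluated at~$a(m)$, and we write
\[
p^\circ_r=\frac{\overline{\Gamma_m}}{h_r},\qquad p^\bullet_s=\frac{\Gamma_m}{h_s},\qquad
J(p)=\frac{\sqrt3}{1+|\xi|^2}\,(p-\bar\xi^2\bar p).
\]

\begin{lemma}\label{lem:edge}
Let~$w=m-e_r$ and~$b=m+e_s$ with~$r\ne s$. Uniformly for~$a(m)$ in compact subsets of~$\cD$,
\[
N\,d\T(bw^*)=J(p^\bullet_s)J(p^\circ_r)+O(N^{-1}),\qquad
N\,d\Or(bw^*)=-J(p^\bullet_s)\overline{J(p^\circ_r)}+O(N^{-1}).
\]
\end{lemma}

\begin{proof}
For a fixed~$k\in\Z^3$ with~$|k|=0$, Taylor's formula and the definition of~$G$ give
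\[
\frac{\Gamma_{m+k}}{\Gamma_m}=\prod_te^{-\i k_t\theta_t}+O(N^{-1}),\qquad
\frac{G(m+k)}{G(m)}=\prod_t|h_t|^{k_t}+O(N^{-1}).
\]
We insert this into~\eqref{eq:psiY}, with~$k=e_t-e_r$ and with~$k=e_s-e_t$, and get
\begin{align*}
\sqrt{N\Delta}\,\psi(w+e_t)&=G(m)\bigl(2\Re(p^\circ_rh_t)+O(N^{-1})\bigr),\\
\sqrt{N\Delta}\,\psi(\hat b+e_t)&=-G(m)^{-1}\bigl(2\Re(p^\bullet_sh_t)+O(N^{-1})\bigr).
\end{align*}
By~\eqref{eq:xi} we have~$\sum_t\bar\omega_t\cdot2\Re(ph_t)=\sqrt3J(p)$ for every~$p\in\C$. So~\eqref{eq:phipsi} yields
\[
\sqrt{N\Delta}\,\varphi(w)=-\i G(m)\bigl(J(p^\circ_r)+O(N^{-1})\bigr),\qquad
\sqrt{N\Delta}\,\varphi(\hat b)=\i G(m)^{-1}\bigl(J(p^\bullet_s)+O(N^{-1})\bigr),
\]
and the lemma follows from~\eqref{eq:incr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}: liquid region]
Consider an edge from~$m$ to~$m'=m+e_s-e_r$ with~$s=r+1$, and expand the products in Lemma~\ref{lem:edge}. By~\eqref{eq:Omega} and the formula for~$|\mu|^2$,
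\[
\frac{3\,p^\bullet_sp^\circ_r}{(1+|\xi|^2)^2}=\frac{3|\mu|^2}{(1+|\xi|^2)^2h_rh_s}=\Omega(e_s-e_r).
\]
So the terms containing~$p^\bullet_sp^\circ_r$ or its conjugate add up to~$\Omega+\bar\xi^4\overline\Omega$ for~$\T$, and to~$\xi^2\Omega+\bar\xi^2\overline\Omega$ for~$\Or$, evaluated on~$e_s-e_r$. By~\eqref{eq:dz} these are~$dz$ and~$d\vartheta$. The other terms contain~$\Gamma_m^2$ or its conjugate. Regarding~$z$ as a function of~$a$, we conclude that
\begin{equation}\label{eq:step}
\T(m')-\T(m)=z(a(m'))-z(a(m))+\frac1N\sum_\pm u_\pm(a(m))\,e^{\pm2\i N\sigma(a(m))}+O(N^{-2}),
\end{equation}
where~$u_\pm$ are smooth functions on~$\cD$ that depend only on the direction of the edge. The same holds for~$\Or$ and~$\vartheta$.

The oscillating terms telescope. From~$m$ to~$m'$, the phase~$2N\sigma$ increases by~$2(\theta_r-\theta_s)+O(N^{-1})$. Since~$h_r$ and~$h_s$ are not parallel,~$e^{2\i(\theta_r-\theta_s)}\ne1$. So the sum in~\eqref{eq:step}, with its factor~$1/N$, equals up to~$O(N^{-2})$ the increment of
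\[
\frac1N\sum_\pm\frac{u_\pm\,e^{\pm2\i N\sigma}}{e^{\pm2\i(\theta_r-\theta_s)}-1},
\]
which is~$O(N^{-1})$. Hence~$\T-z$ and~$\Or-\vartheta$ change by~$O(N^{-1})$ along any straight lattice segment in a disc~$\{|q|\le\rho\}$ with~$\rho<1$. Every lattice point of this disc is joined to~$o$ inside the disc by two such segments. At~$o$ both differences vanish, by Lemmas~\ref{lem:exact}(3) and~\ref{lem:disc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}: frozen regions]
Suppose that~$|q|\ge1+\varepsilon$ at~$a(m)$. The frozen region containing~$a(m)$ is that of the corner~$c_j$ whose coordinates are in the same order as those of~$m$. We can go from~$m$ to~$c_j$ in at most~$2N$ steps, each of which moves a unit from a smaller coordinate to a larger one. Such steps increase~$|q|$. By Lemma~\ref{lem:exact}(1) and Proposition~\ref{prop:Y}(1), the increments of~$\T$ and~$\Or$ along this path are exponentially small. So are those along the spoke~$c_jv_j$, whose modulus is~$\Delta=Y(c_j)^2$. It remains to apply the last claim of Lemma~\ref{lem:disc}.
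\end{proof}

Let~$\Theta=\vartheta\circ z^{-1}:\Hex\to\R$ be the function whose graph is~$S_{\Hex}$. It is smooth, and~$|\nabla\Theta|<1$.

\begin{corollary}\label{cor:origami}
For each compact~$\cK\subset\Hex$ there is~$\rho<1$ such that, for large~$A$, all faces of~$\T_A$ meeting~$\cK$ are images of inner triangles in~$\{|q|\le\rho\}$. Moreover,~$\Or_A=\Theta+O(A^{-1})$ uniformly on~$\cK$.
\end{corollary}

\begin{proof}
Choose~$\rho'<1$ with~$\cK\subset z(\{|q|<\rho'\})$, and extend~$\T$ affinely to the inner triangles. On the circle~$|q|=\rho'$ it is uniformly close to~$z$, so for large~$A$ the image of this circle winds around every point of~$\cK$. Hence~$\cK\subset\T(\{|q|<\rho'\})$. As~$\T$ is injective, the first claim holds for any~$\rho\in(\rho',1)$. By Lemma~\ref{lem:edge}, the faces in question have diameter~$O(A^{-1})$. The second claim now follows from Theorem~\ref{thm:limit}, because~$\Or_A$ and~$\Theta$ are~$1$-Lipschitz.
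\end{proof}

\section{Structural rigidity}\label{sec:rigid}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Corollary~\ref{cor:origami} we may work in a fixed compact subset of~$\cD$. There~$|p^\circ_r|$ and~$|p^\bullet_s|$ are bounded above and below. So are the singular values~$\sqrt3(1\pm|\xi|^2)/(1+|\xi|^2)$ of the~$\R$-linear map~$J$. Lemma~\ref{lem:edge} then shows that all edge lengths are of order~$1/N$.

Let~$\{r,s,t\}=\{1,2,3\}$. By the same lemma, the ratio of the two sides of the white triangle~$m-e_r$ at its vertex~$m$ is~$\pm J(p^\bullet_s)/J(p^\bullet_t)+O(N^{-1})$. The argument of~$p^\bullet_s/p^\bullet_t=h_t/h_s$ stays away from~$\pi\Z$, and~$J$ has bounded distortion. So the angle stays away from~$0$ and~$\pi$. For black triangles, use~$p^\circ$ in place of~$p^\bullet$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GFF}]
We apply Theorem~\ref{thm:CLR} with~$\delta=A^{-1/2}$. Every edge of~$H_A$ belongs to a perfect matching, as one sees from the boxed plane partitions of constant height and their rotations. The same is then true of~$H'_A$. For a connected bipartite graph this is equivalent to the matching hypothesis of the theorem~\cite[Theorem~4.1.1]{LP86}.

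The origami maps converge to~$\Theta$ by Corollary~\ref{cor:origami}, and its graph is maximal by Proposition~\ref{prop:surface}. On the convex hull of a compact~$\cK\subset\Hex$ we have~$|\nabla\Theta|\le\kappa_0<1$. Hence~$|\Or_A(y)-\Or_A(y')|\le\kappa_0|y-y'|+O(A^{-1})$ on~$\cK$, which gives condition~(1). Condition~(2) follows from Theorem~\ref{thm:rigid}. Finally,~$\zeta$ is a conformal coordinate on~$S_{\Hex}$ by Proposition~\ref{prop:surface}.
\end{proof}

\section{Laplace method}\label{sec:laplace}

It remains to prove Proposition~\ref{prop:Y}. For~$a$ in the interior of~$\fH$, consider the torus
\[
\mathbb T_a=\Bigl\{X\in\C^3:\ |X_r|^2=\frac{1+a_r}{1-a_r}\Bigr\}.
\]
The coefficient~$[X^m]V^N$ is the average of~$V^NX^{-m}$ over~$\mathbb T_a$. Inverse stereographic projection sends~$X_r$ to the unit vector~$\nu_r=((1-a_r)X_r,\,a_r)\in\C\times\R$, and
\[
|X_r-X_s|^2=\tfrac14(1+|X_r|^2)(1+|X_s|^2)\,|\nu_r-\nu_s|^2 .
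\]
Put~$\nu=\nu_1+\nu_2+\nu_3$. Since~$\sum_{r<s}|\nu_r-\nu_s|^2=9-|\nu|^2$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:AMGM}
|V(X)|^2\le\frac{27}{64}\Bigl(1-\frac{|\nu|^2}9\Bigr)^3\prod_r(1+|X_r|^2)^2 .
\end{equation}
This holds for all~$X\in\C^3$, with equality when~$\nu=0$. On~$\mathbb T_a$ we have~$1+|X_r|^2=2/(1-a_r)$, and so
\begin{equation}\label{eq:bound}
|V^NX^{-m}|^2\le27^N\Bigl(1-\frac{|\nu|^2}9\Bigr)^{3N}\prod_r(1+a_r)^{-m_r}(1-a_r)^{-\hat m_r}.
\end{equation}
For~$a=a(m)$ the last product is~$E(a)^{-N}$, where~$E(a)=\prod_r(1+a_r)^{1+a_r}(1-a_r)^{1-a_r}$ and~$0^0=1$. Stirling's formula shows that~$Z(m)\le CN(E(a)/27)^N$ on all of~$\Lambda$, and that
\begin{equation}\label{eq:Stirling}
Z(m)=\frac{4\pi N}{3\sqrt3}\,|h_1h_2h_3|\Bigl(\frac{E(a)}{27}\Bigr)^N\bigl(1+O(N^{-1})\bigr)
\end{equation}
on compact subsets of~$\cD$.

\begin{proof}[Proof of Proposition~\ref{prop:Y}(1)]
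For~$a\in\fH$ let~$d(a)$ be the minimum of~$|\nu|$ over all triples of unit vectors with heights~$a_1,a_2,a_3$. This function is continuous. If~$\nu=0$, the vectors form an equilateral triangle on a great circle, which forces~$\sum a_r^2\le\frac32$. So~$d>0$ outside~$\overline\cD$. Letting~$a\to a(m)$ in~\eqref{eq:bound}, we get
\[
Y(m)^2\le CN\bigl(1-\tfrac19d(a(m))^2\bigr)^{3N}
\]
for every~$m\in\Lambda$, including the points on its boundary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Y}(2)]
Let~$a=a(m)\in\cD$. Locally we write
\[
V^NX^{-m}=e^{NS},\qquad S=\log V-\sum_r(1+a_r)\log X_r .
\]
This function is invariant under a common rotation of the~$X_r$, so we may fix~$X_3>0$ and average over two angles.

\emph{The maxima.} The condition~$\nu=0$ says that the numbers~$(1-a_r)X_r$, of moduli~$\sqrt{1-a_r^2}$, are the sides of a triangle. A triangle is determined by its side lengths. So by~\eqref{eq:h} there are exactly two solutions up to rotation, namely
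\[
X^*_r=\frac{h_r}{1-a_r}=\frac{\omega_r+\xi}{1-\bar\xi\omega_r}
\]
and its complex conjugate. By~\eqref{eq:bound} these are the only maxima of~$\Re S$ on the torus, and there~$e^{2\Re S}=27/E(a)$.

By~\eqref{eq:AMGM}, the point~$X^*$ also maximizes~$|V|/\prod(1+|X_r|^2)$ over all of~$\C^3$. Differentiating, we find
\[
X_r\partial_r\log V=\frac{2|X_r|^2}{1+|X_r|^2}=1+a_r\qquad\text{at }X^* .
\]
So~$X^*$ is a critical point of~$S$. Define~$\sigma(a)=\Im S(X^*)$, with branches that are continuous on~$\cD$ and satisfy~$\arg X_r^*=\theta_r$. Since~$X^*$ is critical, only the explicit dependence of~$S$ on~$a$ contributes to~$d\sigma$, and~$d\sigma=-\sum\theta_r\,da_r$.

\emph{The Hessian.} Write~$X_r=X_r^*e^{\i t_r}$ with~$t_3=0$. Then~$|\nu|^2=|t_1h_1+t_2h_2|^2+O(|t|^3)$, and~$h_1,h_2$ are not parallel. So by~\eqref{eq:bound} the Hessian~$S''$ at~$t=0$ has negative definite real part. As a quadratic form it equals
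\[
\sum_{r<s}\frac{X_r^*X_s^*}{(X_r^*-X_s^*)^2}\,(t_r-t_s)^2=-\frac13\sum_{r<s}\beta_r\beta_s\,(t_r-t_s)^2,\qquad
\beta_r=\frac{(1+\xi\bar\omega_r)(1-\bar\xi\omega_r)}{1+|\xi|^2}.
\]
Here we used
\[
X^*_r-X^*_s=\frac{(1+|\xi|^2)(\omega_r-\omega_s)}{(1-\bar\xi\omega_r)(1-\bar\xi\omega_s)},\qquad(\omega_r-\omega_s)^2=-3\omega_r\omega_s .
\]
The determinant of this form is~$\frac19\beta_1\beta_2\beta_3(\beta_1+\beta_2+\beta_3)$. Since~$|\beta_r|=|h_r|$ and~$\sum\beta_r=3\frac{1-|\xi|^2}{1+|\xi|^2}$, we obtain
\begin{equation}\label{eq:det}
|\det S''|=\frac{|h_1h_2h_3|}3\cdot\frac{1-|\xi|^2}{1+|\xi|^2}.
\end{equation}

\emph{Conclusion.} The contributions of the two maxima are complex conjugate, and away from them the integrand is exponentially smaller. The Laplace method with a complex phase~\cite[Theorem~7.7.5]{Hor} therefore gives
\[
\Bigl(\frac{E(a)}{27}\Bigr)^{N/2}[X^m]V^N=2\Re\frac{e^{\i N\sigma(a)}}{2\pi N\sqrt{\det(-S'')}}+O(N^{-2}).
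\]
All the data, including the branch of the square root, depend smoothly on~$a$, so the error is uniform on compact subsets of~$\cD$. Multiplying by the square root of~\eqref{eq:Stirling}, we get the stated expansion with
\[
\mu=\Bigl(\frac{4\pi|h_1h_2h_3|}{3\sqrt3}\Bigr)^{1/2}\frac1{2\pi\sqrt{\det(-S'')}} .
\]
By~\eqref{eq:det},~$|\mu|^2$ has the required value.
\end{proof}

\end{document}
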